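\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\def\Rd{{\mathbb{R}^d}}
\def\pK{\mathcal{K}_d^{\alpha-1}}
\def\tp{\tilde p}
\def\tG{\tilde G}
\def\tE{\tilde{\mathbb{E}}}
\def\tP{\tilde{\mathbb{P}}}

\title{A short proof of the Green function estimates for the fractional Laplacian with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bogdan and Jakubowski that a Kato class drift changes the Green function of $\Delta^{\alpha/2}$, $1<\alpha<2$, in a bounded $C^{1,1}$ open set by at most a constant factor. The proof dominates the drift by a killing term and then removes the killing.
\end{abstract}

\section{Introduction}

Cranston and Zhao \cite{CrZ} showed that $\Delta$ and $\Delta+b\cdot\nabla$ have comparable Green functions in bounded Lipschitz domains when $b$ satisfies a Kato condition. For the non-local operator
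$$L=\Delta^{\alpha/2}+b\cdot\nabla\,,\qquad 1<\alpha<2\,,$$
Bogdan and Jakubowski constructed and estimated the heat kernel on $\Rd$ in \cite{BJ07}. In \cite{BJ} they compared the Green function $\tG_D$ of $L$ with the Green function $G_D$ of $\Delta^{\alpha/2}$. We reprove their result, including the uniformity of the constant. The definitions are in Section~\ref{s:prel}.

\begin{thm}\label{t:main}
Suppose that $d\ge2$, $1<\alpha<2$ and $b\in\pK$. For every bounded $C^{1,1}$ open set $D\subset\Rd$, connected or not,
\begin{equation}\label{e:main}
C^{-1}G_D(x,y)\le \tG_D(x,y)\le C\,G_D(x,y)\,,\qquad x,y\in D\,.
\end{equation}
The constant $C$ depends only on $d$, $\alpha$, the Kato modulus of $b$, and upper bounds for the diameter and the distortion of $D$.
\end{thm}

The proof in \cite{BJ} sums a perturbation series on small $C^{1,1}$ sets, deduces the Harnack and boundary Harnack inequalities for $L$, and reaches large sets by localization and a case analysis. Grzywny, Jakubowski and \.Zurek \cite{GJZ,GJZ1} extended this scheme to unimodal L\'evy processes. Independently of \cite{BJ}, Chen, Kim and Song \cite{CKS} obtained (\ref{e:main}) from a stronger result, the sharp estimate of the Dirichlet heat kernel of $L$. The most direct earlier route known to us is the proof of that estimate by Chen, Song, Xie and Xie \cite{CSXX}. It sums a space-time perturbation series, and it relies on the sharp bounds for the Dirichlet heat kernel of $\Delta^{\alpha/2}$ \cite{CKS0} and on the bound for its gradient \cite{KR}.

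Our argument works on the whole of $D$ at once. It needs no perturbation series, no localization, no Harnack or boundary Harnack inequality for $L$, and no boundary estimates of heat kernels. The estimates we quote are those of $G_D$, of $\nabla G_D$ and of the heat kernel of $L$ on $\Rd$. All three are also inputs of \cite{BJ}.

Here is the idea. Let $G=G_D$, let $V=\lambda(1+|b|)$ with a large constant $\lambda$, and let $H$ be the Green operator of $L-V$ in $D$. Formally,
$$H=G+H\,(b\cdot\nabla G-VG)\,.$$
We have $|\nabla_zG(z,y)|\le\lambda G(z,y)$ unless $z$ is close to $y$ or to $\partial D$. So the killing term dominates the drift term outside a small set, and the Kato condition controls the contribution of that set. This gives $H\le 2G$, however large $D$ and $b$ are, and a matching lower bound near the diagonal. The resolvent identity then takes us from $H$ to $\tG_D$. Section~\ref{s:prel} lists the quoted facts and proves rough bounds for $\tG_D$. Section~\ref{s:pert} gives a rigorous version of the above formula, Section~\ref{s:kill} estimates $H$, and Section~\ref{s:proof} removes the killing. Two routine verifications are in the Appendix.

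Several ingredients are borrowed, although we prove them here. The upper bound in Lemma~\ref{l:rough} and the 3G inequality (\ref{e:3G}) come from \cite[Lemmas 7 and 11]{BJ}; for the latter see also \cite{H05,GJZ}. Lemma~\ref{l:dynkin} uses mollification and exhaustion as in \cite[Section 2]{CSXX}. Absorbing a small term is the mechanism of Khasminskii's lemma \cite{ChZ}, and related iterations appear in \cite[Section 5]{BJ} and \cite{GJZ1}. Removing a potential is a standard theme for Schr\"odinger operators \cite{ChZ,H06}, and lower bounds of product form are used to compare Green functions in \cite{GR}. Adding a large zero-order term to control a first-order term is classical in energy estimates \cite[Section 8.2]{GT}. What we contribute is the pointwise use of this device for Green functions, in place of the local theory of $L$.

\section{Preliminaries}\label{s:prel}

Throughout, $d\ge 2$, $1<\alpha<2$, and all functions are Borel. The \emph{Kato modulus} of a function or vector field $b$ on $\Rd$ is
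$$K_b(r)=\sup_{x\in\Rd}\int_{B(x,r)}|b(z)|\,|x-z|^{\alpha-1-d}\,dz\,.$$
We write $b\in\pK$ if $K_b(r)\to0$ as $r\to0$. In that case $K_b(r)<\infty$ for all $r$. We fix a vector field $b\in\pK$ and put
$$\beta=1+|b|\,.$$
Since $\alpha>1$, also $\beta\in\pK$.

An open set $D$ is $C^{1,1}$ if for some $r>0$ every boundary point is the point of tangency of a ball in $D$ and a ball in $D^c$, both of radius $r$. Let $r_0$ be the supremum of such $r$. The \emph{distortion} of $D$ is $\diam(D)/r_0$. We fix a bounded $C^{1,1}$ open set $D$. By scaling (see the Appendix) we may assume that
$$\diam(D)=1\,.$$
The letters $c,C$ denote positive constants which may change from line to line and depend only on the quantities listed in Theorem~\ref{t:main}. A subscript indicates further dependence, and $\approx$ means comparability with such constants. We let
$$\delta(x)=\dist(x,D^c)\,,\quad g(x)=\delta(x)^{\alpha/2}\,,\quad m(x,y)=\delta(x)+\delta(y)+|x-y|\,.$$

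A function $F\ge0$ on $D\times D$ is identified with the kernel $F(x,y)\,dy$, so that $Ff(x)=\int_DF(x,y)f(y)\,dy$. Products of kernels are compositions, and $F\le F'$ means that $Ff\le F'f$ on $D$ for all $f\ge0$. We write $(u\otimes v)(x,y)=u(x)v(y)$.

Let $G=G_D$ be the Green function of $\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$ for $D$. It is symmetric, vanishes off $D\times D$, and satisfies
\begin{equation}\label{e:inv}
G\Delta^{\alpha/2}\varphi=-\varphi\,,\qquad\varphi\in C_c^\infty(D)\,.
\end{equation}
By Kulczycki \cite{K} and Chen and Song \cite{CS} (see \cite{J} for the dependence of the constants on the distortion),
\begin{equation}\label{e:G}
G(x,y)\approx|x-y|^{\alpha-d}\,\frac{g(x)g(y)}{m(x,y)^\alpha}\,,\qquad x,y\in D\,.
\end{equation}
The fraction is often written as $1\wedge\big(g(x)g(y)|x-y|^{-\alpha}\big)$, which is equivalent because $m(x,y)^2\approx\delta(x)\delta(y)+|x-y|^2$. As $\delta(x)\vee|x-y|\le m(x,y)\le3$, we get
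\begin{equation}\label{e:G2}
c\,g(x)g(y)|x-y|^{\alpha-d}\le G(x,y)\le C\,g(y)|x-y|^{\alpha/2-d}\,.
\end{equation}
By symmetry and since $\alpha/2>\alpha-1$, it follows that
\begin{equation}\label{e:G3}
g\otimes g\le CG\,,\qquad G\beta\le Cg\,.
\end{equation}
The function $G(\cdot,y)$ is smooth in $D\setminus\{y\}$. By Bogdan, Kulczycki and Nowak \cite[Lemmas 3.2 and 5.2]{BKN},
\begin{equation}\label{e:grad}
|\nabla_zG(z,y)|\le d\,\frac{G(z,y)}{\delta(z)\wedge|z-y|}\,,\qquad z,y\in D\,,\ z\ne y\,,
\end{equation}
and $\nabla Gf(z)=\int_D\nabla_zG(z,y)f(y)\,dy$ for $z\in D$ and bounded $f$. In particular $\nabla Gf$ is locally bounded in $D$.

We turn to $L$. Let $p_0$ be the heat kernel of $\Delta^{\alpha/2}$ on $\Rd$ and
$$p_k(t,x,y)=\int_0^t\!\int_\Rd p_{k-1}(t-s,x,z)\,b(z)\cdot\nabla_zp_0(s,z,y)\,dz\,ds\,,\qquad k\ge1\,.$$
By \cite{BJ07} (see also \cite[Theorem 1.2]{CKS}), the series $\sum_kp_k$ converges for small $t$ and extends to a jointly continuous probability transition density $\tp$ with
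\begin{equation}\label{e:p}
\tp(t,x,y)\approx t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\,,\qquad 0<t\le1\,,\ x,y\in\Rd\,.
\end{equation}
The corresponding process $(X_t,\tP^x)$ is Feller, and
\begin{equation}\label{e:mart}
\varphi(X_t)-\int_0^tL\varphi(X_s)\,ds\quad\text{is a $\tP^x$-martingale}
\end{equation}
for all $\varphi\in C_c^\infty(\Rd)$ and $x\in\Rd$ \cite[Proposition 2.3 and Theorem 2.5]{CKS}. These are statements about the whole space and involve no estimates in domains.

Let $\tau=\inf\{t>0:X_t\notin D\}$. For $x,y\in D$ one defines
\begin{gather}
\tp_D(t,x,y)=\tp(t,x,y)-\tE^x\big[\tau<t;\ \tp(t-\tau,X_\tau,y)\big]\,,\label{e:hunt}\\
\tG(x,y)=\tG_D(x,y)=\int_0^\infty\tp_D(t,x,y)\,dt\,.\nonumber
\end{gather}
By the strong Markov property, $\tp_D(t,x,\cdot)$ is a density of $\tP^x(X_t\in\cdot\,,\,t<\tau)$. Thus $\tG f(x)=\tE^x\int_0^\tau f(X_t)\,dt$ for $f\ge0$. The following bounds ignore the decay at the boundary and use only (\ref{e:p}).

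\begin{lem}\label{l:rough}
For $x\in D$ the function $\tG(x,\cdot)$ is continuous on $D\setminus\{x\}$, and $\tG(x,x)=\infty$. Moreover,
\begin{align}
\tG(x,y)&\le C|x-y|^{\alpha-d}\,, && x,y\in D\,,\label{e:up}\\
\tG(x,y)&\ge c_\rho\,, && \delta(x),\delta(y)\ge\rho>0\,.\label{e:low}
\end{align}
In particular, $\tG\beta\le C$.
\end{lem}

\begin{proof}
By (\ref{e:p}) and the Chapman--Kolmogorov equation, $\tp(s,\cdot,\cdot)\le C$ for $s\ge1$. Hence $\tp(s,z,y)\le Cs\,\delta(y)^{-d-\alpha}$ for all $s>0$, $z\notin D$, $y\in D$. So the expectation in (\ref{e:hunt}) is continuous in $y\in D$ and does not exceed
\begin{equation}\label{e:rem}
Ct\,\delta(y)^{-d-\alpha}\,\tP^x(\tau<t)\,.
\end{equation}
In particular the density $\tp_D(t,x,\cdot)$ is continuous, hence nonnegative, on $D$.

By (\ref{e:p}), $\tP^x(X_1\notin D)\ge c$ for $x\in D$. The Markov property gives $\tP^x(\tau>t)\le Ce^{-ct}$, and then
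$$\tp_D(t,x,y)\le C\,\tP^x(\tau>t-1)\le Ce^{-ct}\,,\qquad t>1\,.$$
For $t\le1$ we use $\tp_D\le\tp$ and (\ref{e:p}). Integration in $t$ yields (\ref{e:up}), and dominated convergence yields the continuity.

Now let $\delta(x),\delta(y)\ge\rho$ and $t\le1$. If $\tau<t$, then $|X_t-x|\ge\rho/2$ or $|X_t-X_\tau|\ge\rho/2$. By (\ref{e:p}) and the strong Markov property, $\tP^x(\tau<t)\le C_\rho t$. Thus (\ref{e:rem}) gives
$$\tp_D(t,x,y)\ge\tp(t,x,y)-C_\rho t^2\,.$$
Here $\tp(t,x,y)\ge ct$ and $\tp(t,x,x)\ge ct^{-d/\alpha}$. Integrating over small $t$ we obtain (\ref{e:low}) and $\tG(x,x)=\infty$.
\end{proof}

\section{Perturbation formula with killing}\label{s:pert}

Let $V=\lambda\beta$, where the constant $\lambda\ge1$ will be chosen in Lemma~\ref{l:split}. In products of kernels, $V$ acts by multiplication. Put $A_t=\int_0^tV(X_s)\,ds$. By Lemma~\ref{l:rough}, $\tau$ and $A_\tau$ are finite almost surely. Let
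$$D_n=\{x:\delta(x)>1/n\}\,,\qquad\tau_n=\inf\{t\ge0:X_t\notin D_n\}\,,$$
and define the following kernels on $D$:
$$\tG_nf(x)=\tE^x\int_0^{\tau_n}f(X_t)\,dt\,,\qquad H_nf(x)=\tE^x\int_0^{\tau_n}e^{-A_t}f(X_t)\,dt\,.$$
We define $H$ in the same way as $H_n$, with $\tau$ in place of $\tau_n$. Feller processes are quasi-left-continuous, so $\tau_n\uparrow\tau$ almost surely. Therefore $\tG_n\uparrow\tG$ and $H_n\uparrow H$.

The kernel $\tG_n$ is carried by $D_n\times D_n$, where $g\otimes g\ge n^{-\alpha}$. So (\ref{e:up}) and (\ref{e:G2}) give the a priori bound
\begin{equation}\label{e:apriori}
H_n\le\tG_n\le C_nG\,.
\end{equation}
For $t\le\tau$ we have
$$1-e^{-A_t}=\int_0^te^{-A_s}V(X_s)\,ds=\int_0^te^{-(A_t-A_s)}V(X_s)\,ds\,.$$
By Tonelli's theorem and the Markov property at time $s$, this yields the resolvent identities
\begin{equation}\label{e:res}
\tG_n=H_n+H_nV\tG_n=H_n+\tG_nVH_n\,,
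\end{equation}
and the same identities for $\tG$ and $H$.

The next lemma is Dynkin's formula for a Green potential. It follows from (\ref{e:mart}) by mollification, as shown in the Appendix.

\begin{lem}\label{l:dynkin}
If $f\in C_c(D)$ and $u=Gf$, then
\begin{equation}\label{e:dynkin}
u(x)=\tG_n(f-b\cdot\nabla u)(x)+\tE^xu(X_{\tau_n})\,,\qquad x\in D\,.
\end{equation}
\end{lem}

All the terms in (\ref{e:dynkin}) are bounded functions of $x$, because $\nabla u$ is bounded on $D_n$ and $\tG\beta\le C$. We apply $I-H_nV$ to both sides. By (\ref{e:res}), $(I-H_nV)\tG_n=H_n$. For $h(x)=\tE^xu(X_{\tau_n})$ the Markov property gives $H_nVh(x)=\tE^x[(1-e^{-A_{\tau_n}})u(X_{\tau_n})]$. We obtain the perturbation formula
\begin{equation}\label{e:pert}
u(x)=H_n(f+Vu-b\cdot\nabla u)(x)+\tE^x\big[e^{-A_{\tau_n}}u(X_{\tau_n})\big]\,,\qquad x\in D\,.
\end{equation}

\section{Estimates with killing}\label{s:kill}

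Up to small errors, the drift term is dominated by the killing term, and the killing term is dominated by a kernel of rank one.

\begin{lem}\label{l:split}
There are a constant $\lambda\ge1$ and functions $R,S\ge0$ on $D\times D$ such that, with $V=\lambda\beta$ and for $z\ne y$,
\begin{align}
|b(z)|\,|\nabla_zG(z,y)|&\le V(z)G(z,y)+R(z,y)\,, & GR&\le\tfrac14G\,,\label{e:R}\\
V(z)G(z,y)&\le C\beta(z)g(y)+S(z,y)\,, & GS&\le\tfrac1{16}G\,.\label{e:S}
\end{align}
\end{lem}

\begin{proof}
Let $x,y,z\in D$ be distinct and $\ell=|x-z|\wedge|z-y|$. We first show that
\begin{equation}\label{e:3G}
\frac{G(x,z)G(z,y)}{G(x,y)}\le C\,(\delta(z)\wedge\ell)\,\ell^{\alpha-1-d}\,.
\end{equation}
By symmetry we may assume that $\ell=|x-z|$. Then $|x-y|\le2|z-y|$ and $m(x,y)\le3m(z,y)$, so (\ref{e:G}) gives $G(z,y)/G(x,y)\le Cg(z)/g(x)$. By (\ref{e:G}) again, and since $\alpha>1$,
$$G(x,z)\frac{g(z)}{g(x)}\le C\ell^{\alpha-d}\Big(\frac{\delta(z)}{\delta(z)+\ell}\Big)^\alpha\le C\ell^{\alpha-d}\,\frac{\delta(z)\wedge\ell}{\ell}\,.$$
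This proves (\ref{e:3G}).

For $0<r<1$ let $W_y=\{z\in D:\delta(z)\wedge|z-y|<r\}$ and
$$R_r(z,y)=d\,\beta(z)\,\frac{G(z,y)}{\delta(z)\wedge|z-y|}\,\mathbf 1_{W_y}(z)\,.$$
Since $D$ is $C^{1,1}$, the set $W_y$ can be covered by $Cr^{1-d}$ balls of radius $r$. The integral of $\beta$ over each of them is at most $K_\beta(1)r^{d+1-\alpha}$, so $\int_{W_y}\beta\le Cr^{2-\alpha}$. We use (\ref{e:3G}) and separate $\ell<s$ from $\ell\ge s$. For every $s>0$ this gives
$$\frac{GR_r(x,y)}{G(x,y)}\le C\int_{W_y}\beta(z)\,\ell^{\alpha-1-d}\,dz\le CK_\beta(s)+Cs^{\alpha-1-d}r^{2-\alpha}\,.$$
Taking first $s$ and then $r$ small, we see that $GR_r\le\eta(r)G$, where $\eta(r)\to0$ as $r\to0$.

Choose $r$ with $\eta(r)\le1/4$, and let $\lambda=d/r$ and $R=R_r$. Then (\ref{e:R}) follows from (\ref{e:grad}). Next choose $r'$ with $\lambda\eta(r')\le1/16$, and let $S=\lambda R_{r'}$. If $|z-y|<r'$, then $V(z)G(z,y)\le S(z,y)$. Otherwise $G(z,y)\le Cg(y)$ by (\ref{e:G2}). This proves (\ref{e:S}).
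\end{proof}

From now on $\lambda$ is as in Lemma~\ref{l:split}.

\begin{lem}\label{l:H}
We have $H\le2G$ and $G\le4H+C\,g\otimes g$.
\end{lem}

\begin{proof}
The kernels involved are finite measures in the second variable, so it suffices to test them on $0\le f\in C_c(D)$. Let $u=Gf$. By (\ref{e:R}),
$$-Rf\le Vu-b\cdot\nabla u\le 2VGf+Rf\,.$$
Hence (\ref{e:pert}) gives
\begin{align}
H_nf&\le Gf+H_nRf\,,\label{e:a}\\
Gf&\le Hf+2HVGf+HRf+\sup_{D_n^c}u\,.\label{e:b}
\end{align}
Let $M_n$ be the least number such that $H_n\le M_nG$. It is finite by (\ref{e:apriori}). From (\ref{e:a}) and (\ref{e:R}) we get $M_n\le1+M_n/4$, so $M_n\le2$. Letting $n\to\infty$ we obtain $H\le2G$.

By (\ref{e:G3}), $u\le C\|f\|_\infty\, g$, so the supremum in (\ref{e:b}) tends to $0$. Now $H\le2G$, Lemma~\ref{l:split} and (\ref{e:G3}) yield
$$G\le H+4GVG+2GR\le H+C(G\beta)\otimes g+4GS+2GR\le H+C\,g\otimes g+\tfrac34G\,.$$
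This is the second assertion.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\emph{Upper bound.} By (\ref{e:res}), the bound $\tG\beta\le C$, Lemma~\ref{l:H} and (\ref{e:G3}),
$$\tG\beta=H\beta+HV\tG\beta\le CH\beta\le CG\beta\le Cg\,.$$
Let $N_n$ be the least number such that $\tG_n\le N_nG$. It is finite by (\ref{e:apriori}). Using $H_n\le2G$, (\ref{e:S}), the last display and (\ref{e:G3}), we get
$$\tG_n=H_n+\tG_nVH_n\le2G+C(\tG\beta)\otimes g+2\tG_nS\le(C+N_n/8)\,G\,,$$
where $C$ does not depend on $n$. Hence $N_n\le8C/7$, and letting $n\to\infty$ gives $\tG\le CG$.

\medskip
\noindent\emph{Lower bound.} We have $G\le4H+C\,g\otimes g$ and $H\le\tG$, so it is enough to prove
\begin{equation}\label{e:prod}
\tG\ge c\,g\otimes g\,.
\end{equation}
By (\ref{e:G2}), the ratio $G(x,y)/(g(x)g(y))$ tends to infinity uniformly as $|x-y|\to0$. Lemma~\ref{l:H} therefore provides a constant $\rho\in(0,r_0/2)$ such that
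$$H\ge F\,,\qquad\text{where}\quad F(x,y)=g(x)g(y)\,\mathbf 1_{\{|x-y|<5\rho\}}\,.$$
For each $x\in D$ there is a ball $B_x\subset B(x,5\rho)$ of radius $\rho$ on which $\delta\ge\rho$. If $\delta(x)\ge2\rho$, we center it at $x$. Otherwise we take it concentric with the inner ball of radius $2\rho$ tangent at a boundary point nearest to $x$. The two resolvent identities and $V\ge1$ give
$$\tG\ge HV\tG\ge HV\tG VH\ge F\tG F\,.$$
By (\ref{e:low}),
$$F\tG F(x,y)\ge g(x)g(y)\int_{B_x}\int_{B_y}g(z)\,\tG(z,w)\,g(w)\,dw\,dz\ge c\,g(x)g(y)\,,$$
which proves (\ref{e:prod}).

\medskip
We have shown that $cG\le\tG\le CG$ as kernels. Thus (\ref{e:main}) holds for every $x\in D$ and almost every $y\in D$. By the continuity in Lemma~\ref{l:rough} it holds for all $y\ne x$. For $y=x$ both Green functions are infinite. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:dynkin}]
If $\varphi\in C_c^\infty(\Rd)$, then $|L\varphi|\le C_\varphi\beta$. Since $\tG\beta\le C$, we may stop (\ref{e:mart}) at $t\wedge\tau_n$ and let $t\to\infty$, to get
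\begin{equation}\label{e:dyn0}
\varphi(x)=-\tG_nL\varphi(x)+\tE^x\varphi(X_{\tau_n})\,.
\end{equation}
The function $u=Gf$ is locally Lipschitz in $D$, and $|u|\le C\|f\|_\infty\,g$ on $\Rd$. So $u\in C_c(\Rd)$. Let $\phi_\varepsilon$ be a standard mollifier supported in $B(0,\varepsilon)$, with $\varepsilon<1/(2n)$. Then $u_\varepsilon=u*\phi_\varepsilon\in C_c^\infty(\Rd)$, and $u_\varepsilon\to u$ uniformly as $\varepsilon\to0$. For $z\in D_n$ we have $\phi_\varepsilon(z-\cdot)\in C_c^\infty(D)$. By (\ref{e:inv}) and the symmetry of $G$,
$$\Delta^{\alpha/2}u_\varepsilon(z)=\int_DGf(y)\,\Delta^{\alpha/2}[\phi_\varepsilon(z-\cdot)](y)\,dy=-f*\phi_\varepsilon(z)\,.$$
Also, $\nabla u_\varepsilon=(\nabla u)*\phi_\varepsilon\to\nabla u$ boundedly and almost everywhere on $D_n$. Hence $-Lu_\varepsilon\to f-b\cdot\nabla u$ almost everywhere on $D_n$, and $|Lu_\varepsilon|$ is bounded there by a fixed multiple of $\beta$. The measure $\tG_n(x,\cdot)$ is carried by $D_n$ and dominated by $\tG(x,y)\,dy$. We put $\varphi=u_\varepsilon$ in (\ref{e:dyn0}) and conclude by dominated convergence.
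\end{proof}

\begin{proof}[Reduction to $\diam(D)=1$]
Let $a=\diam(D)\le a_0$, $D'=a^{-1}D$ and $b'(x)=a^{\alpha-1}b(ax)$. The set $D'$ has diameter $1$ and the same distortion as $D$, and
$$K_{b'}(r)=K_b(ar)\le K_b(a_0r)\,.$$
A change of variables in each $p_k$ shows that the transition density for the drift $b'$ is $a^d\tp(a^\alpha t,ax,ay)$. Consequently the Green function of $\Delta^{\alpha/2}+b'\cdot\nabla$ for $D'$ is $a^{d-\alpha}\tG_D(ax,ay)$. Likewise $G_{D'}(x,y)=a^{d-\alpha}G_D(ax,ay)$. So (\ref{e:main}) for $D'$ and $b'$ gives (\ref{e:main}) for $D$ and $b$, with a constant depending only on $d$, $\alpha$, $K_b$, $a_0$ and the bound for the distortion.
\end{proof}

\end{document}
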